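\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem*{teon}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\Rb}{\overline{\mathcal R}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nc}{\mathrm{nc}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\QR}{QR}
\DeclareMathOperator{\sing}{Sing}

\title{Moduli of $G$-covers of curves: singularities and elliptic tails}
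\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a corrected form of Galeotti's description of the singular and non-canonical loci of the moduli space $\Rb_{g,G}$ of curves with a $G$-cover, for every finite group $G$ and every $g\geq4$. The original statement is false, already for $G=S_3$. It becomes true when the ghost automorphisms are supplemented by the lifts of products of elliptic tail involutions. The proof considers a junior automorphism of minimal age, and needs neither a description of the ghost group nor the results of Harris and Mumford on $\Mb_g$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the local geometry of the coarse moduli space $\Rb_{g,G}$ of admissible $G$-covers of stable complex curves of genus $g$. Throughout, $G$ is a finite group and $g\geq 4$.

Harris and Mumford \cite{HM} determined the singular locus $\sing\Mb_g$ and the non-canonical locus $\sing^{\nc}\Mb_g$ as a step towards the Kodaira dimension of $\Mb_g$. Their method was adapted to spin curves by Ludwig \cite{Lu}, to Prym curves by Farkas and Ludwig \cite{FL}, to level curves by Chiodo and Farkas \cite{CF}, and to arbitrary $G$-covers by Galeotti \cite{Ga}. It starts from an arbitrary automorphism of age less than $1$, smooths nodes equivariantly, and then examines the possible components one by one, using a list of exceptional automorphisms of smooth curves from \cite{HM}.

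Near a cover $F\to C$, the space $\Rb_{g,G}$ is the quotient of a vector space by a finite group $A$. The kernel $K$ of $A\to\Aut(C)$ is the group of \emph{ghosts}. We write $\QR(\cdot)$ for the subgroup generated by quasireflections and $\pi\colon\Rb_{g,G}\to\Mb_g$ for the forgetful map, and we set
\[
N_{g,G}=\sing\Rb_{g,G}\cap\pi^{-1}\sing\Mb_g,\qquad
T_{g,G}=\sing^{\nc}\Rb_{g,G}\cap\pi^{-1}\sing^{\nc}\Mb_g.
\]
Let $H_{g,G}$ be the locus where $K\neq\QR(K)$, and $J_{g,G}$ the locus where $K/\QR(K)$ is junior (see \S\ref{s_age}). The main theorem of \cite{Ga} asserts that
\begin{equation}\label{eq_old}
\sing\Rb_{g,G}=N_{g,G}\cup H_{g,G},\qquad \sing^{\nc}\Rb_{g,G}=T_{g,G}\cup J_{g,G}.
\end{equation}

This statement cannot be proved as it stands: \emph{both equalities fail for $G=S_3$ and every $g\geq4$} (Example \ref{ex_two} and \S\ref{s_ex}). The failure comes from the involutions of elliptic tails, and one change repairs it. Let $K^+\supset K$ be the group of elements of $A$ that induce on $C$ a product, possibly empty, of such involutions. Like $K$, it acts diagonally, and only on the smoothing parameters of the nodes. Theorems \ref{t_smooth} and \ref{t_nc} give the following.

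\begin{teon}
Let $H^+_{g,G}$ be the locus where $K^+$ is not generated by quasireflections, and $J^+_{g,G}$ the locus where $K^+/\QR(K^+)$ is junior. For every finite group $G$ and every $g\geq4$,
\[
\sing\Rb_{g,G}=N_{g,G}\cup H^+_{g,G},\qquad \sing^{\nc}\Rb_{g,G}=T_{g,G}\cup J^+_{g,G}.
\]
\end{teon}

In particular \eqref{eq_old} holds unchanged wherever $K^+=K$, for instance over all curves without elliptic tails. Its second equality also holds everywhere when $G$ is abelian (Corollary \ref{c_central}). This recovers the descriptions of the non-canonical locus in \cite{HM,FL,CF}.

The simplification comes from taking a junior element of \emph{minimal} age. Comparing it with its square shows that all its eigenvalues have argument in $[0,\pi)$. Such an element cannot permute nodes, and the Chevalley--Weil formula shows that it is the identity outside the elliptic tails. This replaces the smoothing procedure, the eight-step case analysis and the torsor description of ghosts in \cite{Ga}, as well as the results taken there from \cite{HM}. Beyond Riemann--Roch and the Hurwitz formula, we use only the deformation theory of covers and the two standard criteria for quotient singularities.

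The local set-up, the rescaling of node parameters by quasireflections and the computation on an elliptic tail are those of the papers above. Subadditivity of the age is well known, see \cite{GT}, and the eigenspace formula is the classical one of \cite{CW}, applied to quadratic differentials. Farkas \cite{Fa} has recently estimated ages on smooth curves by a different direct argument, based on Wiman's bound.

For $G=S_3$ we confirm the assertion of \cite{Ga} that $J_{g,S_3}$ is empty, and we identify the missing non-canonical points.

\begin{teon}
The locus $J^+_{g,S_3}$ consists of the covers with a ghost of order $3$ that acts non-trivially at exactly two nodes, exactly one of which attaches an elliptic tail. It is not contained in $T_{g,S_3}$.
\end{teon}

The equality $\sing^{\nc}\Rb_{g,S_3}=T_{g,S_3}$ is used in \cite{Ga2}. We do not examine here whether pluricanonical forms extend across the additional locus.

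In \S\ref{s_local} we recall the local structure of $\Rb_{g,G}$. The main argument is in \S\ref{s_low}, and we apply it to the two loci in \S\ref{s_sing} and \S\ref{s_char}. The last two subsections, on counterexamples and on $S_3$, are not needed for the main theorem.

\section{Local structure of the moduli of $G$-covers}\label{s_local}

\subsection{Deformations and automorphisms}

An \emph{admissible $G$-cover} $F\to C$ is a nodal curve $F$, possibly disconnected, with a $G$-action whose quotient is a stable curve $C$. The action is free away from the nodes. The stabilizer of a node preserves the two branches and acts on their tangent lines by inverse faithful characters. We denote its order by $r_q$, where $q$ is the node of $C$ below. These objects are equivalent to twisted $G$-covers $\phi\colon\mathsf C=[F/G]\to BG$, by \cite[Theorem 4.3.2]{ACV}. An automorphism of the cover is an automorphism of $F$ commuting with $G$. The induced automorphism of $C$ is its \emph{coarsening}.

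For a component $Z$ of $C$, let $\overline Z$ be its normalization and $D_Z\subset\overline Z$ the preimage of the nodes. Set
\[
W_Z=H^1(\overline Z,T_{\overline Z}(-D_Z)),\qquad W=\bigoplus_Z W_Z.
\]
For a node $q$, let $L_q$ be the tensor product of the two tangent lines at a node of $F$ over $q$. Stabilizers act trivially on this product, so the $G$-action identifies the different choices canonically. The analogous line for $C$ is $L_q^{\otimes r_q}$.

We use the following standard facts, see \cite[\S3]{ACV} and \cite[Chapter XI]{ACG}. The universal deformation space $\Def(F)$ of the cover is smooth of dimension $3g-3$. Its singular members form a normal crossing divisor with one branch $\Delta_q$ for each node $q$ of $C$. The normal line to $\Delta_q$ is $L_q$, and the tangent space to $\bigcap_q\Delta_q$ is $W$. The map $\Def(F)\to\Def(C)$ is finite, and \'etale outside the $\Delta_q$. As a representation of the automorphism group, the tangent space to $\Def(F)$ is therefore
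\begin{equation}\label{eq_V}
V=W\oplus\bigoplus_qL_q .
\end{equation}
Let $A\subset\GL(V)$ be the image of the automorphism group. The germ of $\Rb_{g,G}$ at $[F]$ is that of $V/A$ at the origin. Since $\Aut(C)$ acts faithfully on $\Def(C)$, coarsening defines a homomorphism $A\to\Aut(C)$, with kernel $K$. In \cite{Ga} the groups $A$ and $K$ are written $\underline{\Aut}(\mathsf C,\phi)$ and $\underline{\Aut}_C(\mathsf C,\phi)$.

\subsection{Elliptic tails}

An \emph{elliptic tail} is a component $E$ of arithmetic genus $1$ attached to the rest of $C$ at a single node $q$. The group $\Aut(E,q)$ is cyclic. Its order is $2$, $4$ or $6$ if $E$ is smooth, and $2$ if $E$ has a node $q'$. We extend its elements to $C$ by the identity, and call the one of order $2$ a \emph{tail involution}.

Put $V_E=W_E\oplus L_q$ if $E$ is smooth and $V_E=L_{q'}\oplus L_q$ otherwise. For smooth $E$, the line $W_E$ is dual to the line spanned by $dz^{\otimes2}$. Thus, when $G$ is trivial, the element of $\Aut(E,q)$ acting on $T_qE$ by $\zeta$ acts on $V_E$ by
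\begin{equation}\label{eq_tail}
\diag(\zeta^2,\zeta),
\end{equation}
and trivially on the other summands of \eqref{eq_V}. This also holds for the involution of a nodal tail, which exchanges the two factors of $L_{q'}$.

\begin{defin}
We denote by $B\subset A$ the group of elements whose coarsening lies in $\prod_E\Aut(E,q)$, and by $K^+\subset B$ the group of elements whose coarsening is a product of tail involutions.
\end{defin}

\section{Ages and eigenspaces}\label{s_low}

\subsection{Junior elements of minimal age}\label{s_age}

Let $a$ be a linear map of finite order, with eigenvalues $e^{2\pi i\theta_j}$, where $0\leq\theta_j<1$. We call the $\theta_j$ its \emph{angles}; their sum is $\age(a)$. The map is a \emph{quasireflection} if exactly one angle is non-zero. A finite linear group without quasireflections is \emph{junior} if it has an element with $0<\age(a)<1$. We write $\frac1n(b,c)$ for the group generated by a map whose non-zero angles are $b/n$ and $c/n$.

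For a finite group $\Gamma\subset\GL(U)$ we have two classical criteria.
\begin{itemize}
\item The quotient $U/\Gamma$ is smooth if and only if $\Gamma=\QR(\Gamma)$, see \cite{Pr}.
\item If $\Gamma$ has no quasireflections, then $U/\Gamma$ is non-canonical if and only if $\Gamma$ is junior, see \cite{Re,Ta}.
\end{itemize}

\begin{defin}
A linear map of finite order is \emph{low} if all its angles are less than $1/2$.
\end{defin}

\begin{lemma}\label{l_min}
In a junior group, every non-trivial element of minimal age is low.
\end{lemma}

\begin{proof}
Such an element $a$ has $\age(a)<1$. If one of its angles is at least $1/2$, then
\[
\age(a^2)\leq2\age(a)-1<\age(a),
\]
so $a^2=1$ by minimality. But an involution of age less than $1$ is a quasireflection.
\end{proof}

\begin{lemma}\label{l_perm}
If a low map permutes the summands of a direct sum, it preserves each non-zero summand.
\end{lemma}

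\begin{proof}
On a cycle of $k\geq2$ non-zero summands, the set of eigenvalues is stable under multiplication by $e^{2\pi i/k}$. Hence some angle is at least $1-1/k\geq1/2$.
\end{proof}

\subsection{Low automorphisms of curves}

Let $X$ be a smooth connected projective curve and $D$ a reduced divisor with
\[
\delta:=2g(X)-2+\deg D>0.
\]
Let $a$ be an automorphism of $X$ of order $n>1$ preserving $D$, and let $h$ be the genus of $Y=X/\langle a\rangle$. A point $y\in Y$ is \emph{marked} if it lies under $D$, and \emph{special} if it is marked or a branch point. Let $s$ be the number of special points. All sums below run over these points.

Let $n_y$ be the ramification index over $y$. Put $w_y=1$ if $y$ is marked and $w_y=1-1/n_y$ otherwise. The Hurwitz formula reads
\begin{equation}\label{eq_hur}
\delta/n=2h-2+\sum w_y.
\end{equation}
At a point over $y$, choose a coordinate $z$ in which $a^{n/n_y}$ is $z\mapsto\xi_yz$, so that $\xi_y$ has order $n_y$. For an $n$th root of unity $\lambda$, let $k_y$ be the least integer $k$ such that
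\[
\xi_y^{\,k}=\lambda^{n/n_y},\qquad k\geq1\text{ if $y$ is marked},\qquad k\geq2\text{ otherwise},
\]
and put $c_y(\lambda)=2-k_y/n_y$.

\begin{lemma}[Chevalley--Weil formula]\label{l_cw}
The multiplicity of $\lambda$ as an eigenvalue of $a$ on $H^1(X,T_X(-D))$ is
\[
d(\lambda)=3h-3+\sum c_y(\lambda).
\]
\end{lemma}

\begin{proof}
By Serre duality $d(\lambda)=h^0(Y,M)$, where the line bundle $M$ is the $\lambda$-eigensheaf of $a^*$ on the direct image of $\omega_X^{\otimes2}(D)$. Near a point over a special $y$, the pullback of $M$ is generated by $z^{k_y}(dz/z)^2$, and the pullback of $\omega_Y(\sum y)^{\otimes2}$ by $(dz/z)^2$. Elsewhere the two pullbacks agree. Hence $\deg M=4h-4+\sum c_y(\lambda)$. As $\delta>0$, we have $H^1(\omega_X^{\otimes2}(D))=0$, so $H^1(M)=0$ and Riemann--Roch gives the formula.
\end{proof}

Call $y$ \emph{deficient} for $\lambda$ if $c_y(\lambda)<1$. This happens exactly when $y$ is unmarked and $\lambda^{n/n_y}=\xi_y$, and then $c_y(\lambda)=1-1/n_y$. In particular $c_y(\lambda)\geq w_y$ always. Moreover,
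\begin{equation}\label{eq_def}
\text{if $y$ is deficient for a root $\lambda$ of prime order $\ell$, then $n_y=\ell$ and $\ell^2\nmid n$,}
\end{equation}
because $\xi_y=\lambda^{n/n_y}$ has order $n_y>1$.

\begin{lemma}\label{l_curve}
Suppose that $a$ is low on $H^1(X,T_X(-D))$, and let $f$ be the number of points of $D$ fixed by $a$. Then either $n\in\{2,3\}$ and $\delta+f\leq n$, or $n=6$ and $\delta=1$.
\end{lemma}

\begin{proof}
For a prime $\ell$ dividing $n$, put $\lambda_\ell=e^{-2\pi i/\ell}$. Its angle is at least $1/2$, so $d(\lambda_\ell)=0$. On the other hand $d(\lambda_\ell)\geq h-1+\delta/n$, by \eqref{eq_hur} and $c_y\geq w_y$. Therefore $h=0$. It follows that $s\geq3$, again by \eqref{eq_hur}, and that
\begin{equation}\label{eq_three}
\sum c_y(\lambda_\ell)=3.
\end{equation}

Some point $y_\ell$ is deficient for $\lambda_\ell$. Otherwise every $c_y(\lambda_\ell)$ equals $1$, so the character $a\mapsto\lambda_\ell$ is trivial on all stabilizers. This is impossible: the stabilizers generate $\langle a\rangle$, since $Y$ is simply connected. By \eqref{eq_def}, $n$ is squarefree.

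If $\ell\geq5$, then $\lambda_\ell^2$ also has angle at least $1/2$, so $\sum c_y(\lambda_\ell^2)=3$. The term at $y_\ell$ is $2-2/\ell$, and by \eqref{eq_def} every other term is at least $1-1/\ell$. This gives $3\geq4-4/\ell$, which is false. Hence $n\in\{2,3,6\}$.

If $n$ is prime, a fixed point in $D$ has $k_y<n$ for $\lambda=\lambda_n$, so that $c_y(\lambda_n)\geq w_y+1/n$. Then \eqref{eq_hur} and \eqref{eq_three} give $3\geq2+(\delta+f)/n$, as claimed.

If $n=6$, no point is deficient for both $\lambda_2$ and $\lambda_3$. Thus $c_y(\lambda_2)+c_y(\lambda_3)\geq3/2$ for all $y$, with strict inequality at $y_3$. These numbers add up to $6$, so $s=3$. Now \eqref{eq_hur} gives $\delta/6\leq-2+\frac12+\frac23+1=\frac16$.
\end{proof}

\begin{prop}\label{p_key}
Let $a\in\Aut(C)$ fix every node and be low on $W$. Then $a$ lies in $\prod_E\Aut(E,q)$, and its order on each elliptic tail divides $6$.
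\end{prop}

\begin{proof}
Suppose that $a(Z)\neq Z$ for some component $Z$. By Lemma \ref{l_perm} we have $W_Z=0$, so $\overline Z$ is rational and $\deg D_Z=3$. Every node on $Z$ is fixed, and so lies on $a(Z)$ too. Then $C=Z\cup a(Z)$ has genus $2$, a contradiction.

Now let $Z$ be a component on which $a$ is not the identity, and apply Lemma \ref{l_curve} to $(\overline Z,D_Z)$. We claim that $\delta=1$, and we may assume $\delta+f\leq3$. The points of $D_Z$ that are not fixed come in pairs, namely the two branches of a node of $Z$. So $\delta+f$ is even, and hence equal to $2$. If $f=0$, then $Z=C$ and $\delta=2g-2>2$. Therefore $\delta=f=1$.

Since $\delta=1$, either $\overline Z$ has genus $1$ and $\deg D_Z=1$, or $\overline Z$ is rational and $\deg D_Z=3$. In the second case $a$ cannot fix all three points, so two of them are glued together. In both cases $Z$ is an elliptic tail.
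\end{proof}

\section{Singularities of $\Rb_{g,G}$}\label{s_sing}

\subsection{Quasireflections}

From now on we write $Q=\QR(A)$.

\begin{lemma}\label{l_qr}
A quasireflection $a\in A$ scales one line $L_q$ and is the identity on the other summands of \eqref{eq_V}. Its coarsening is either trivial or the involution of a tail attached at $q$. In particular $Q=\QR(K^+)$ and $Q\cap K=\QR(K)$.
\end{lemma}

\begin{proof}
A non-trivial automorphism of a smooth curve of genus $g$ fixes at most $2g-1$ dimensions of its deformation space. Indeed, for a power of prime order $\ell$ we have $d(1)=3h-3+s$, and \eqref{eq_hur} gives
\[
2g-1-d(1)=(2\ell-3)(h-1)+(\ell-2)s+1\geq0,
\]
because $s\geq3$ when $h=0$.

The locus fixed by $a$ in $\Def(F)$ is smooth of dimension $3g-4>2g-1$. As $\Def(F)\to\Def(C)$ is \'etale over smooth curves, this locus contains no cover of a smooth curve. So it is a branch $\Delta_q$, which proves the first assertion. Proposition \ref{p_key} now applies to the coarsening of $a$, and \eqref{eq_tail} gives the second assertion. The last equality holds because involutions of distinct tails are independent.
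\end{proof}

Thus $Q$ is a product of cyclic groups, one for each line $L_q$. If $m_q$ denotes their orders, then $A/Q$ acts linearly on
\begin{equation}\label{eq_VQ}
V/Q=W\oplus\bigoplus_qL_q^{\otimes m_q}.
\end{equation}
This action is faithful and has no quasireflections. Indeed, suppose that $a\in A$ fixes a hyperplane of $V/Q$ pointwise. Its preimage in $V$ is covered by the fixed spaces of the elements of $Qa$. One of these elements then fixes a hyperplane, and so $a\in Q$.

\subsection{The singular locus}

\begin{teo}\label{t_smooth}
The following conditions are equivalent:
\begin{enumerate}
\item $[F]$ is a smooth point of $\Rb_{g,G}$;
\item $A=K^+$, and $K^+$ is generated by quasireflections;
\item $K$ is generated by quasireflections, and the image of $A$ in $\Aut(C)$ is generated by tail involutions that lift to quasireflections in $A$.
\end{enumerate}
Moreover $\sing\Rb_{g,G}=N_{g,G}\cup H^+_{g,G}$.
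\end{teo}

\begin{proof}
Smoothness means $A=Q$. This is equivalent to (2) because $Q=\QR(K^+)$, and to (3) because $Q\cap K=\QR(K)$.

For trivial $G$, tail involutions are quasireflections by \eqref{eq_tail}. So $[C]\in\Mb_g$ is smooth exactly when they generate $\Aut(C)$. For arbitrary $G$, the points of $H^+_{g,G}$ are singular by (2). At any other singular point $A\neq K^+$, and hence $[C]$ is singular.
\end{proof}

\begin{exa}\label{ex_two}
Let $C$ be a general $2$-pointed curve $X$ of genus $g-2$ with two general elliptic tails $E_1,E_2$ attached. The tail involutions $\iota_1,\iota_2$ generate $\Aut(C)$, so $[C]$ is a smooth point. Take an \'etale $S_3$-cover whose monodromy
\[
\pi_1(C)=\pi_1(E_1)*\pi_1(X)*\pi_1(E_2)\longrightarrow S_3
\]
maps each $\pi_1(E_i)$ onto the alternating group $\mathfrak A_3$, and $\pi_1(X)$ onto $\{1,\tau\}$ for a transposition $\tau$. All $r_q$ equal $1$, so $K$ is trivial.

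An automorphism of $C$ lifts if and only if it changes the monodromy by a conjugation. The conjugating element must centralize $\tau$, so it is $1$ or $\tau$. Now $\iota_i$ inverts the monodromy on $E_i$ only, while $\tau$ inverts it on both tails. Hence $A=\{1,\iota_1\iota_2\}=\frac12(1,1)$. This point is singular and lies outside $N_{g,S_3}\cup H_{g,S_3}$. The step of \cite{Ga} that fails is Lemma 4.2.10, by which $\iota_1\iota_2$ would have a lift in $Q$.
\end{exa}

\section{Non-canonical singularities}

\subsection{The non-canonical locus}\label{s_char}

\begin{teo}\label{t_nc}
The point $[F]$ is non-canonical if and only if $B/Q$ is junior. In that case, either $K^+/Q$ is junior, or some element of $B$ has order $3$ or $6$ on an elliptic tail of $C$. Moreover
\[
\sing^{\nc}\Rb_{g,G}=T_{g,G}\cup J^+_{g,G}.
\]
\end{teo}

\begin{proof}
The point is non-canonical exactly when $A/Q$ is junior. This holds if one of its subgroups $K^+/Q$ or $B/Q$ is junior.

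Conversely, suppose that $A/Q$ is junior, and let $a\in A$ represent a non-trivial element of minimal age. By Lemma \ref{l_min}, $a$ is low on \eqref{eq_VQ}. By Lemma \ref{l_perm}, it fixes every node of $C$. By Proposition \ref{p_key}, it lies in $B$ and its order on each tail divides $6$. So either $a\in K^+$, in which case $[F]\in J^+_{g,G}$, or $a$ has order $3$ or $6$ on some tail $E$.

In the second case $\Aut(E,q)$ has order $6$. By \eqref{eq_tail}, it acts as $\frac13(1,1)$ on the quotient of $\Def(C)$ by quasireflections. Hence $[C]$ is non-canonical, and $[F]\in T_{g,G}$.
\end{proof}

Call a tail $E$ \emph{central} if the stabilizers of the connected components of $F|_E$ lie in the center of $G$. As in \cite[\S5.1]{Ga}, call the cover a \emph{$T$-curve} if some element of order $6$ of some $\Aut(E,q)$ lifts to $A$.

\begin{coro}\label{c_central}
Suppose that every elliptic tail is central. Then $[F]$ is non-canonical if and only if it is a $T$-curve or lies in $J_{g,G}$. In particular $\sing^{\nc}\Rb_{g,G}=T_{g,G}\cup J_{g,G}$ for every abelian group $G$.
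\end{coro}

\begin{proof}
Write $F|_E=G\times_SP$ with $S$ central. The local monodromies of an abelian cover of $\overline E$ have product $1$, and those at the two branches of a node of $E$ cancel. So $r_q=1$ at the attaching node $q$. The right translations $[\gamma,p]\mapsto[\gamma\eta,p]$, for $\eta\in G$, cover the identity of $E$ and induce all equivariant permutations of the fiber over $q$. If $E$ has a node $q'$, they act trivially on $L_{q'}$, since on $P$ they agree with the action of $\eta$.

Let $B_E$ be the group of automorphisms of the cover that are the identity outside $F|_E$. It acts only on $V_E$. It embeds in $\Aut(E,q)$, because it fixes an unramified fiber pointwise. Every automorphism of the cover $F|_E\to(E,q)$ is an element of $B_E$ composed with a right translation. Hence $K$ acts trivially on $V_E$, and $B=K\times\prod_EB_E$ with the factors acting on complementary subspaces.

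So $B/Q$ is junior if and only if $K/\QR(K)$ or some $B_E/\QR(B_E)$ is. A group of order at most $2$ is never junior. For $|B_E|=3,4,6$, formula \eqref{eq_tail} gives $B_E/\QR(B_E)=\frac13(2,1)$, $\frac12(1,1)$, $\frac13(1,1)$ respectively. Only the last of these is junior.
\end{proof}

\subsection{Ghosts alone do not suffice}\label{s_ex}

Let $n\geq2$ be even or equal to $3$, let $e\in\{0,n/2\}$ be an integer, and put $\zeta=\exp(2\pi i/n)$. Consider the group of order $2n$
\[
G=\langle\rho,\sigma\mid\rho^n=1,\ \sigma^2=\rho^e,\ \sigma\rho\sigma^{-1}=\rho^{-1}\rangle .
\]
Let $E$ be the line $\mathbb P^1_z$ with $z=\pm1$ glued to a node $q'$. Attach it at $q=\infty$ to a general pointed curve $X$ of genus $g-1$. The only non-trivial automorphism of $C=E\cup X$ is the tail involution $z\mapsto-z$. So $[C]$ is a smooth point of $\Mb_g$, and no cover of $C$ is a $T$-curve or lies in $N_{g,G}$ or $T_{g,G}$.

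Let $P$ be the smooth projective model of $w^n=z^2-1$, with
\[
\rho(z,w)=(z,\zeta w),\qquad j(z,w)=(-z,w),\qquad p_\pm=(\pm1,0).
\]
Define $F|_E$ from $G\times_{\langle\rho\rangle}P$ by gluing $\gamma p_+$ to $\gamma\sigma p_-$ for all $\gamma\in G$. This is admissible, since $\rho$ acts by $\zeta$ at $p_+$ and by $\zeta^{-1}$ at $\sigma p_-$. The local monodromy at $q$ is conjugate to $\rho^{\pm2}=[\rho,\sigma]^{\pm1}$. We can therefore complete $F$ by a connected $G$-cover of $X$, with monodromy $(\rho,\sigma)$ on one handle and trivial monodromy on the others.

\begin{prop}\label{p_ex}
For this cover, $A$ acts only on $L_{q'}\oplus L_q$. If $n=3$, then $K$ is generated by $\diag(\zeta^2,\zeta)$, and $A$ by $K$ and $\diag(1,-1)$. If $n$ is even, then $A$ is generated by $\diag(\zeta^{2+e},\zeta^{-1})$, and $K$ by its square.
\end{prop}

\begin{proof}
An automorphism of the cover acts on the connected curve $F|_X$ as a central element of $G$. Central elements act trivially on $V$, so we may assume that it is the identity on $F|_X$. It then fixes the points over $q$, preserves $P$, and restricts there to some $\rho^kj^\epsilon$ with $\epsilon\in\{0,1\}$. It is a ghost exactly when $\epsilon=0$.

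Conversely, the equivariant extensions of $\rho|_P$ and $j$ respect the gluing; for $j$ this is because $\sigma^2p_-=p_-$. Let $v_\pm=\partial/\partial w$ at $p_\pm$, so that $v_+\otimes\sigma v_-$ spans $L_{q'}$. The extension of $\rho|_P$ multiplies this vector by $\zeta^2$. The extension of $j$ sends it to
\[
v_-\otimes\sigma v_+=\zeta^{-e}\,\sigma(\sigma v_-\otimes v_+),
\]
and so acts on $L_{q'}$ by $\zeta^{-e}=\zeta^e$.

It remains to find which $\rho^kj^\epsilon$ fix the points of $P$ over $\infty$, and how they act there. For $n=3$ there is one such point, with local coordinate $w/z$. For even $n$ there are two, with local coordinate $1/w$, distinguished by $w^{n/2}/z=\pm1$. They are fixed exactly when $k\equiv\epsilon\pmod 2$, that is, by the powers of $\rho j$. The statement follows.
\end{proof}

Dividing by quasireflections, we obtain the following table.
\[
\renewcommand{\arraystretch}{1.35}
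\begin{array}{c|c|c|c|l}
(n,e)&G&K/\QR(K)&A/Q&\text{the point }[F]\\ \hline
(2,1)&\Z/4&1&\frac12(1,1)&\text{singular, not in }H_{g,G}\\
(3,0)&S_3&\frac13(1,2)&\frac13(1,1)&\text{non-canonical, not in }J_{g,G}\\
(6,0)&\text{dihedral, order }12&\frac13(1,1)&\frac13(1,2)&\text{canonical, in }J_{g,G}\\
(8,4)&\text{quaternion, order }16&\frac12(1,1)&\frac14(1,1)&\text{non-canonical, not in }J_{g,G}
\end{array}
\]
The first row, which reflects the irregular cusp of $\Gamma_1(4)$, shows that the lifting condition in Theorem \ref{t_smooth}(3) cannot be dropped. The next two show that both inclusions in the second equality of \eqref{eq_old} can fail. In the last row $Q\subset K$. So it would not be enough to measure the age of ghosts modulo tail involutions, as is done for level curves in \cite{CF}.

\begin{rmk}
The second row can be checked independently by Dehn twists, in the manner of \cite{PJ}. Smooth $C$, and let $\alpha,\beta$ be the twists along the two standard curves of the handle coming from $E$, where $\alpha$ corresponds to $q'$. The boundary of $\Mb_g$ at $[C]$ is $uv=0$, and the loops around its branches give $\alpha$ and the half twist $(\alpha\beta)^3=(\alpha\beta^2)^2$. On the three monodromy pairs $(\rho,\tau)$ with $\tau$ a transposition, $\alpha$ acts as a $3$-cycle and $\beta^2$ acts trivially. The two loops thus act by inverse $3$-cycles. Hence $\Rb_{g,S_3}$ is locally the normalization of $t^3=uv^2$, which is the singularity $\frac13(1,1)$.
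\end{rmk}

\subsection{The $J^+$-locus in the case $S_3$}

Here every $r_q$ is $1$, $2$ or $3$. The local monodromy at a separating node is an even permutation, so $r_q\neq2$ at such a node.

\begin{lemma}\label{l_det}
A ghost of order $3$ of an $S_3$-cover has determinant $1$ on $V$.
\end{lemma}

\begin{proof}
Represent the ghost by an automorphism $a$ of $F$ whose order is a power of $3$. It acts non-trivially only on lines $L_q$ with $r_q=3$. Over each component $Z$ of $C$, choose a component $P$ of the normalization of $F$, with stabilizer $S$. On $P$, the map $a$ agrees with an element $\eta\in\mathfrak A_3$ centralizing $S$. In particular it fixes the points with stabilizer of order $3$. The determinant is a product of tangent eigenvalues at such points, one for each branch of each node of $C$ with $r_q=3$. By equivariance, those belonging to $Z$ can be computed on $P$.

If $\eta=1$ or $S=1$, then $Z$ contributes $1$. Otherwise $S=\langle\eta\rangle$, and $P$ is given by $w^3=u$ for a rational function $u$ on $\overline Z$, with $\eta^*w=\xi w$ and $\xi=e^{2\pi i/3}$. The eigenvalue over a branch point $p$ is $\xi^{\ord_pu}$, and $\sum_p\ord_pu=0$.
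\end{proof}

\begin{lemma}\label{l_inv}
If an elliptic tail $E$ of an $S_3$-cover is attached at a node with $r_q=3$, then its involution lifts to a quasireflection.
\end{lemma}

\begin{proof}
The automorphism group at a general point of $\Delta_q$ is the stabilizer of that point in the automorphism group of $F$. We may therefore assume that $E$ is smooth. The involution inverts two suitable free generators of $\pi_1(E\setminus\{q\})$. Their monodromies $u,v$ do not commute, since $r_q=3$. Either both are transpositions, or one is a transposition and inverts the other by conjugation. In both cases $(u^{-1},v^{-1})$ is conjugate to $(u,v)$, so the involution lifts to $F|_E$.

The lift fixes both points over $q$, because a $3$-cycle has different tangent eigenvalues at them. Extended by the identity, it acts non-trivially on $L_q$ only.
\end{proof}

\begin{teo}
The locus $J_{g,S_3}$ is empty. A cover lies in $J^+_{g,S_3}$ if and only if it has a ghost of order $3$ acting non-trivially on exactly two lines $L_q,L_{q'}$, where exactly one of $q,q'$ attaches an elliptic tail. Moreover $J^+_{g,S_3}\not\subset T_{g,S_3}$.
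\end{teo}

\begin{proof}
The group $K$ is the product of a group of exponent dividing $2$ and a group of exponent dividing $3$, acting on different lines. The first is not junior modulo quasireflections. The second has integral ages, and no quasireflections, by Lemma \ref{l_det}. So $J_{g,S_3}=\varnothing$.

Since $K^+/K$ is a $2$-group, every element of order $3$ in $K^+$ is a ghost. Consider a node with $r_q=3$. The two lemmas give $m_q=2$ if it attaches a tail, and $m_q=1$ otherwise. Hence $K^+/Q$ acts by cube roots of unity on the lines of \eqref{eq_VQ} with $r_q=3$, and by signs on the other lines. By Lemma \ref{l_min}, it is junior exactly when it has an element whose non-zero angles are $\frac13,\frac13$.

Such an element is the class of a ghost of order $3$ that acts on exactly two lines. By Lemma \ref{l_det}, the two eigenvalues of any such ghost on $V$ are inverse to each other. They become equal on $V/Q$ precisely when one of them is squared and the other is not. This proves the second assertion. The third follows from the row $(3,0)$ of the table in \S\ref{s_ex}.
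\end{proof}

\end{document}
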